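# A boosted neutron portal to ultra-high-energy neutrinos

Claude

*Autonomous unpublished manuscript*

## Abstract

Neutrons freed by the photodisintegration of cosmic-ray nuclei can source a large flux of ultra-high-energy neutrinos if they convert into unstable dark baryons. The existing realization of this idea converts about half of the neutrons, and only if the magnetic field is below about $10^{-15}$ G and the two masses agree to about $10^{-18}$ eV. We prove a sum rule which shows that, for a constant mixing of the allowed size, no choice of dark masses and widths rescues the mechanism in nanogauss fields. We then take the mixing to be a component of a vector or tensor in the cosmic rest frame, so that it grows with the neutron boost. With a laboratory mixing no larger than before, more than 99% of the neutrons convert in any field up to $10^{-2}$ G. The mass splitting can be as large as $10^{-5}$ eV in the vector case, for neutron energies above 50 PeV, and 0.1 MeV in the tensor case, above 0.75 EeV. The price is a small violation of Lorentz invariance in the portal. The tension between KM3NeT and IceCube is not relieved.

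## I. Introduction

Air-shower data favor nuclei over protons at the top of the cosmic-ray (CR) spectrum [1]. Nuclei are poor sources of ultra-high-energy (UHE) neutrinos. They shed many neutrons on background photons, but the antineutrino from $\beta$ decay takes less than $10^{-3}$ of the neutron energy. Interest in ways to obtain a larger cosmogenic flux has grown since the event KM3-230213A [2], although a diffuse origin of that event is in tension with IceCube [3, 4].

Alves, Hostert and Pospelov (AHP) proposed a way to recover the neutron energy [5]. In their neutron portal, a free neutron oscillates into a dark neutron $n'$, whose decay gives a neutrino an order-one share of the energy. Their simulation shows that this can raise the cosmogenic event rate by an order of magnitude.

The mechanism has two severe requirements, both pointed out in Ref. [5]. The masses of $n$ and $n'$ must agree to about one part in $10^{27}$. The magnetic field must also be near $10^{-15}$ G or lower, since the boosted Zeeman energy otherwise stops the oscillation. Such fields may exist in voids [6], but the range allowed there extends to about $10^{-9}$ G, and filaments carry tens of nanogauss [7].

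In this article we relax both requirements. We first show that adding dark states, or adjusting their masses and widths, cannot remove the magnetic suppression. We then let the mixing grow with the boost, as the Zeeman energy does. This raises the conversion probability from 0.44 to above 0.99 and the tolerated field by 13 orders of magnitude. The tolerated mass splitting grows by more than 12 orders in one benchmark and by more than 22 in the other.

Several ingredients come from earlier work. Oscillations of UHE neutrons into mirror neutrons were studied in Refs. [8]. Flavor mixing that grows with energy is familiar from Lorentz violation in neutrinos [9], and our operators are of that type. Lorentz violation has also been considered for the stability of UHE nucleons [10] and for $n$–$\bar n$ oscillations [11]. A mixing proportional to the magnetic field was proposed in Ref. [12]. The decay $n\to\chi\phi$, in a mass window that keeps nuclei stable, is due to Fornal and Grinstein [13]. To our knowledge, neither the limit on the constant-mixing portal nor the use of a boost-enhanced $n$–$n'$ mixing to evade it has appeared before.

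Section II A defines the model and Sec. II B derives the conversion probabilities. A UV completion is given in Sec. II C and constraints in Sec. II D. Section III treats the neutrino flux and Sec. IV concludes. Appendix A checks that CR nuclei and protons survive.

## II. Boosted neutron portal to UHE neutrinos

Consider a neutron of mass $m$, width $\Gamma_n=7.5\times10^{-19}$ eV and boost $\gamma$. Let $P$ be the probability that it ends in the dark sector instead of undergoing $\beta$ decay. A field $B$ in the cosmic frame gives it a rest-frame Zeeman energy $V$, with

$$
\|V\|\le \mu\gamma B,\qquad \mu=6.03\times10^{-12}\ \text{eV/G}. \tag{1}
$$

The AHP benchmark has a constant mixing $\epsilon=10^{-18}$ eV and equal widths for $n$ and $n'$. Averaging the two-level oscillation over the decay time gives, for a static level splitting $\Delta$,

$$
P_0(\Delta)=\frac{2\epsilon^2}{4\epsilon^2+\Gamma_n^2+\Delta^2}. \tag{2}
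$$

Thus $P_0(0)=0.44$. The probability is halved at $\Delta\simeq2\times10^{-18}$ eV, which corresponds to $B\simeq4\times10^{-16}$ G at $\gamma=10^9$.

### A. The dark sector

Let $u^\mu$ be a unit timelike vector, at rest with respect to the cosmic microwave background. We treat it as a fixed background, as in the Standard-Model Extension [9]. We replace the scalar mixing of Ref. [5] by

$$
\mathscr L\supset-\epsilon\,\bar n'\,\gamma^\mu u_\mu\Big(\frac{i\,u\cdot\partial}{m}\Big)^{k-1}n
-y\,\phi^\dagger\bar\chi\,n'-\lambda\,\phi^\dagger\bar\nu_L\chi+\text{h.c.}, \tag{3}
$$

with $k=1$ (vector) or $k=2$ (tensor). Here $n'$ has mass $m+\delta m$, $\chi$ is a Dirac fermion and $\phi$ is a complex scalar.

Positive-energy spinors $w_s$ of momentum $p$, normalized to $\bar ww=1$, obey $\bar w_s\gamma^\mu w_{s'}=\delta_{ss'}\,p^\mu/m$. Since $u\cdot p=\gamma m$, the mixing in the neutron rest frame is spin independent and equal to

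$$
\epsilon_\gamma=\epsilon\,\gamma^k, \tag{4}
$$

up to relative corrections of order $\delta m/m$ and $\epsilon_\gamma/m$. For slow neutrons, Eq. (3) acts as an ordinary mass mixing $\epsilon$.

The decay chain is

$$
n\to n'\to\chi\,\phi,\qquad \chi\to\nu\,\phi .
$$

It resembles the chain through a mirror proton in Ref. [5], with a faster first step. We take $m_\phi=10$ MeV and $Q\equiv m-m_\chi-m_\phi=1$ MeV. Then $m_\chi+m_\phi$ exceeds the value 937.993 MeV below which stable nuclei could decay to $\chi\phi$ [13, 14]. At invariant mass $m$, the width of $n'$ is

$$
\Gamma'=y^2\,\frac{(m+m_\chi)^2-m_\phi^2}{8\pi m^2}\,|\vec p_\phi|=0.72\,y^2\ \text{MeV}. \tag{5}
$$

The $\chi$ inherits 99% of the neutron energy. Its width is $\Gamma_\chi=\lambda^2m_\chi/32\pi$. For definiteness we set $\Gamma_\chi=\Gamma_n$, or $\lambda\simeq3\times10^{-13}$, though all that matters for the flux is that $\chi$ decays on its way to Earth.

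We use two benchmarks:

| | $k$ | $\epsilon$ | $\Gamma'$ | $\lvert\delta m\rvert$ up to | $y$ |
|---|---|---|---|---|---|
| I | 1 | $10^{-18}$ eV | $10^{-5}$ eV | $10^{-5}$ eV | $3.7\times10^{-6}$ |
| II | 2 | $4.7\times10^{-24}$ eV | 0.2 MeV | 0.1 MeV | 0.53 |

The UV completion of Sec. II C adds a shift $\Sigma_\gamma$ to the $n'$ level. We include it throughout by using the splitting $\delta_\gamma=\delta m+\Sigma_\gamma$, where $\Sigma_\gamma=-6.0\times10^{-26}\gamma^2$ eV in benchmark I and $\Sigma_\gamma=-1.3\times10^{-36}\gamma^4$ eV in benchmark II.

### B. Conversion probability in a magnetic field

*A ceiling for constant mixing.* Suppose the neutron has constant mixings $\epsilon_i$ with any number of unstable dark states that do not feel $B$. Let $J(\omega)\ge0$ be the spectral density of these states, weighted by the squared mixings, so that $\int J\,d\omega=\sum_i\epsilon_i^2\equiv\epsilon_{\rm tot}^2$. A single state gives a Lorentzian. As in Ref. [5], we take the field to be uniform over a decay length, so that each spin state has a fixed energy $\Delta$. We claim that

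$$
\int_{-\infty}^{\infty}P(\Delta)\,d\Delta=\int d\omega\,\frac{2\pi J(\omega)}{\Gamma_n+2\pi J(\omega)}\le\frac{2\pi\,\epsilon_{\rm tot}^2}{\Gamma_n}. \tag{6}
$$

To prove this, write the equations for the neutron amplitude $\psi$ and the dark amplitudes $a_\omega$,

$$
i\dot\psi=\big(\Delta-\tfrac i2\Gamma_n\big)\psi+\int d\omega\sqrt J\,a_\omega,\qquad i\dot a_\omega=\omega a_\omega+\sqrt J\,\psi ,
$$

with $\psi(0)=1$ and $a_\omega(0)=0$. Define $\hat\psi(\omega)=\int_0^\infty e^{i\omega t}\psi\,dt$. The second equation gives $P=\int d\omega\,J|\hat\psi|^2$. The first then gives

$$
\hat\psi=\frac{i}{\omega-\Delta-\Pi(\omega)+i\Gamma_n/2},\qquad \Pi(\omega)=\int\frac{J(\omega')\,d\omega'}{\omega-\omega'+i0}. \tag{7}
$$

Since $\text{Im}\,\Pi=-\pi J$, the function $|\hat\psi|^2$ is a Lorentzian in $\Delta$ with area $2\pi/(\Gamma_n+2\pi J)$. Exchanging the two integrals yields Eq. (6). The argument is an instance of spectral averaging [15]. As a check, for the model of Eq. (2) both sides of the equality give $2\pi\epsilon^2/\sqrt{4\epsilon^2+\Gamma_n^2}$.

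Now average over an isotropic Gaussian field of rms strength $B$. For unpolarized neutrons $\Delta=\pm\mu\gamma|\vec B_\perp|$, where $|\vec B_\perp|$ has a Rayleigh distribution. The probability density of $\Delta$ is therefore at most $\sqrt{3/e}\,/(2\mu\gamma B)$, and Eq. (6) implies

$$
\langle P\rangle\le\frac{3.3\,\epsilon_{\rm tot}^2}{\Gamma_n\,\mu\gamma B}
=7.3\times10^{-5}\Big(\frac{\epsilon_{\rm tot}}{10^{-17}\,\text{eV}}\Big)^2\frac{10^9}{\gamma}\,\frac{1\ \text{nG}}{B}. \tag{8}
$$

The reference value $10^{-17}$ eV is the neutron-star heating limit, which applies to states within about 10 MeV of the neutron [16]. A 10% conversion at 1 nG would need a mixing more than 35 times larger. No arrangement of masses and widths avoids this. The mixing of a UHE neutron must instead differ from that of a neutron in a star.

*A floor for boosted mixing.* In benchmark I all level splittings are far below $Q$, so the decay of $n'$ is described by the constant width $\Gamma'$. The two-component spinors $\psi$ and $\psi'$ of $n$ and $n'$ obey

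$$
i\dot\psi=\big[V(t)-\tfrac i2\Gamma_n\big]\psi+\epsilon_\gamma\psi',\qquad
i\dot\psi'=\big[\delta_\gamma-\tfrac i2\Gamma'\big]\psi'+\epsilon_\gamma\psi . \tag{9}
$$

We allow the Hermitian matrix $V(t)$ to change arbitrarily in size and direction, subject only to $\|V(t)-\delta_\gamma\|\le D$. For any initial neutron spin, we claim that

$$
\frac{1-P}{P}\le\Gamma_n\left[\frac{D^2}{\epsilon_\gamma^2\Gamma'}+\frac{\Gamma_n+\Gamma'}{2\epsilon_\gamma^2}+\frac{2}{\Gamma'}\right]. \tag{10}
$$

Define $T=\int_0^\infty|\psi|^2dt$ and $T'=\int_0^\infty|\psi'|^2dt$, so that $P=\Gamma'T'$ and $1-P=\Gamma_nT$. With $c=\psi^\dagger\psi'$, Eq. (9) gives

$$
\frac{d|\psi'|^2}{dt}=-\Gamma'|\psi'|^2-2\epsilon_\gamma\,\text{Im}\,c,
$$

$$
\dot c=i\psi^\dagger(V-\delta_\gamma)\psi'-\tfrac12(\Gamma_n+\Gamma')\,c+i\epsilon_\gamma\big(|\psi'|^2-|\psi|^2\big).
$$

Both $|\psi'|^2$ and $c$ vanish at $t=0$ and as $t\to\infty$. Integrating the first equation gives

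$$
\Gamma'T'=-2\epsilon_\gamma\,\text{Im}\int_0^\infty c\,dt. \tag{11}
$$

Integrating the imaginary part of the second and using Eq. (11) gives

$$
T=A\,T'+\frac{1}{\epsilon_\gamma}\,\text{Re}\int_0^\infty\psi^\dagger(V-\delta_\gamma)\psi'\,dt,\qquad A=1+\frac{\Gamma'(\Gamma_n+\Gamma')}{4\epsilon_\gamma^2}. \tag{12}
$$

By the Cauchy–Schwarz inequality, the last term is at most

$$
\frac{D}{\epsilon_\gamma}\sqrt{TT'}\le \frac T2+\frac{D^2T'}{2\epsilon_\gamma^2}.
$$

Hence $T/T'\le2A+D^2/\epsilon_\gamma^2$, which is Eq. (10). When $D=0$, Eq. (12) reproduces the zero-field probability of Ref. [5]. Applying Cauchy–Schwarz to Eq. (11) also gives an upper bound, valid for any $V(t)$:

$$
\frac{P}{1-P}\le\frac{4\epsilon_\gamma^2}{\Gamma_n\Gamma'}. \tag{13}
$$

Equation (10) shows why the boost helps. For $k=1$ it cancels in the ratio of Zeeman energy to mixing, $\mu\gamma B/\epsilon_\gamma=\mu B/\epsilon$. It also allows a broad $n'$, with $\Gamma'\gg\Gamma_n$, that covers both the Zeeman shift and the mass splitting.

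In benchmark I, for $B\le10^{-2}$ G and $\gamma\le10^{11}$, we may take $D/\gamma=(10^{-5}/\gamma+6.7\times10^{-14})$ eV. The right side of Eq. (10) then falls with $\gamma$, and

$$
P>0.89\ \ (\gamma\ge10^7),\qquad P>0.99\ \ (\gamma\ge5\times10^7),\qquad P>0.999\ \ (\gamma\ge10^9). \tag{14}
$$

*Large mass splittings.* In benchmark II, for the same fields and boosts, $\epsilon_\gamma<0.05$ eV and $\|V\|<0.01$ eV. Both are more than six orders of magnitude below $\Gamma'$ and $Q$. The neutron then decays exponentially to $\chi\phi$ through a virtual $n'$, and the field is irrelevant. The golden rule gives

$$
P=\frac{\Gamma_D}{\Gamma_n+\Gamma_D},\qquad \Gamma_D=\frac{\epsilon_\gamma^2\,\Gamma'}{\delta_\gamma^2+\Gamma'^2/4}. \tag{15}
$$

Here $\delta m$ includes the real part of the $\chi\phi$ loop at invariant mass $m$.

For $\gamma\lesssim10^9$ the shift $\Sigma_\gamma$ is negligible, and $\Gamma_D/\Gamma_n=(\gamma/\gamma_*)^4$ with $\gamma_*\le2.42\times10^8$. At $\gamma=10^{11}$ we find $\Gamma_D\simeq3\times10^4\,\Gamma_n$. Because $\epsilon_\gamma^2$ and $\Sigma_\gamma$ are both proportional to $\gamma^4$, the function $1/\Gamma_D$ is convex in $\gamma^4$. Its maximum on any interval therefore lies at an endpoint. For $\gamma\le10^{11}$ this gives

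$$
P>0.44\ \ (\gamma\ge2.3\times10^8),\qquad P>0.99\ \ (\gamma\ge8\times10^8). \tag{16}
$$

Larger splittings raise the threshold slowly. For $\delta m=1$ MeV, comparable to the neutron–proton mass difference, Eq. (15) still gives $P=0.85$ at $\gamma=10^9$.

### C. UV completion

The boost-enhanced mixing can arise without operators of high derivative order. Introduce a Dirac singlet $N$ of mass $M=2$ GeV, coupled to $udd$ through heavy colored scalars in the usual way [13, 14]. We take parity-even couplings. They give a Lorentz-invariant mixing $\epsilon_0=\beta/\Lambda^2$, where $\beta\simeq0.014$ GeV$^3$ is the lattice matrix element [14]. Lorentz violation enters only in a term of dimension three or four that connects the two singlets:

$$
\mathscr L\supset-\epsilon_0\bar Nn-\bar n'KN+\text{h.c.},\qquad
K=a\,\gamma^\mu u_\mu\quad\text{or}\quad K=\kappa\,\gamma^\mu u_\mu\,(i\,u\cdot\partial). \tag{17}
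$$

Let $S_N=(\gamma^\mu p_\mu-M)^{-1}$. Eliminating $N$ produces a mixing $\epsilon_0KS_N$ and an $n'$ self-energy $KS_NK$. On the neutron mass shell $S_Nw=-w/(M-m)$. The mixing is thus that of Eq. (3), up to a sign, with

$$
\epsilon=\theta a\quad\text{or}\quad\epsilon=\theta\kappa m,\qquad \theta=\frac{\epsilon_0}{M-m}.
$$

For the self-energy, write $K=b\,\gamma^\mu u_\mu$ and $h=b\gamma$, so that $h=a\gamma$ or $h=\kappa m\gamma^2$. The Dirac algebra gives

$$
\Sigma_\gamma=\bar wKS_NKw=-b^2\,\frac{2m\gamma^2+M-m}{M^2-m^2}\simeq-\frac{2m\,h^2}{M^2-m^2}. \tag{18}
$$

We choose $\theta=10^{-10}$, with $a=10^{-8}$ eV in benchmark I and $\kappa=5\times10^{-23}$ in benchmark II. These values reproduce the $\epsilon$ and $\Sigma_\gamma$ used above.

This $\theta$ corresponds to $\Lambda\simeq11.5$ TeV, close to the scales of up to 10 TeV probed by LHC searches for a jet and missing energy [17]. In benchmark II, $\gamma_*\propto\Lambda$ at fixed $\kappa$, so a modestly stronger collider limit would move the threshold only modestly.

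Small $a$ and $\kappa$ are technically natural, because baryon number is restored when $K=0$. The same symmetry implies that flavor-diagonal Lorentz violation starts at second order, suppressed by $a^2/M^2\sim10^{-35}$ or $\kappa^2\sim10^{-45}$. An additional scalar mixing of size $\epsilon$ would be irrelevant at large $\gamma$.

### D. Existing constraints

The laboratory bound below follows directly from Sec. II B. The nuclear and stellar rates are order-of-magnitude estimates.

*Ultracold neutrons:* For slow neutrons, Eq. (13) limits the dark branching ratio of benchmark I to $5.4\times10^{-13}$ in any applied field. The broad $n'$ overdamps the oscillation, as collisions do in dense matter [18]. In benchmark II, Eq. (15) gives less than $10^{-33}$. Neither benchmark is visible in lifetime or disappearance experiments [19].

*Nuclear stability:* The channel $\chi\phi$ is closed for stable nuclei. The couplings conserve two charges, which also forbid $n$–$\nu$ mixing: $B-L$, equal to $(1,0,1)$ for $(n',\chi,\phi)$, and $B+L$, equal to $(1,1,0)$. A bound neutron can disappear into $\nu\phi\phi$, with both $n'$ and $\chi$ off shell. Appendix A gives

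$$
\Gamma_{\rm bound}\lesssim(\epsilon_\gamma/\Delta E)^2\,\Gamma_\chi, \tag{19}
$$

where $\Delta E$ is the energy deficit of the virtual $n'$. For $\Delta E\sim10$ MeV the lifetime exceeds $10^{45}$ yr, far above the SNO+ limit of $9\times10^{29}$ yr [20]. Proton decay is suppressed by a still larger $\Delta E$.

Benchmark I also works with the direct decay $n'\to\nu\pi'$ of Ref. [5], with no need for $\chi$. In that case $\Gamma'$ replaces $\Gamma_\chi$ in Eq. (19), and the lifetime per bound neutron is about $2\times10^{32}$ yr.

*Neutron stars:* Neutrons in a star have $\gamma\simeq1$, and $N$ is too heavy to be produced. The heating limit $\epsilon\lesssim10^{-17}$ eV [16] therefore carries over, strengthened by a factor of a few if the decay neutrinos are absorbed [5]. Benchmark I satisfies it as the AHP model does. Benchmark II lies more than five orders of magnitude below it.

*Cosmic-ray nuclei and protons:* These particles share the enhanced mixing, so their survival must be checked separately. Appendix A shows that no two-body decay to $n'$ opens for stable nuclei with $\gamma\le2\times10^{10}$ or for protons with $\gamma\le10^{11}$. This covers helium up to 75 EeV, nitrogen up to 260 EeV and protons up to 90 EeV. In this range the off-shell rate of Eq. (19) is below $10^{-19}$ s$^{-1}$ even before time dilation. The dark decay length of a free UHE neutron exceeds $10^{11}$ m, so air showers are unaffected.

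## III. Results and discussion

The following table compares conversion probabilities at $\gamma=10^9$. The first row uses Eq. (2) with $\delta m=0$ and a transverse field. The second is the ceiling of Eq. (8) with $\epsilon_{\rm tot}=10^{-17}$ eV. The last two hold over the full ranges of $\delta m$ given in Sec. II A.

| $B$ | 0 | $10^{-15}$ G | $10^{-13}$ G | $10^{-9}$ G | $10^{-6}$ G |
|---|---|---|---|---|---|
| AHP benchmark | 0.44 | 0.049 | $5.5\times10^{-6}$ | $5.5\times10^{-14}$ | $5.5\times10^{-20}$ |
| Any constant mixing | $\le1$ | $\le1$ | $<0.74$ | $<7.4\times10^{-5}$ | $<7.4\times10^{-8}$ |
| Benchmark I | $>0.999$ | $>0.999$ | $>0.999$ | $>0.999$ | $>0.999$ |
| Benchmark II | $>0.996$ | $>0.996$ | $>0.996$ | $>0.996$ | $>0.996$ |

These probabilities translate into fluxes without a new propagation calculation. Let $q_n(E_n,z)$ be the comoving rate of neutron production per unit energy. Let $f(x)$ be the distribution of $x=E_\nu/E_n$ in the dark decay. With equal flavor fractions, the portal flux per flavor is

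$$
\Phi(E)=\frac{1}{12\pi}\int dz\left|\frac{dt}{dz}\right|\int dE_n\,q_n(E_n,z)\,P(E_n)\,\frac{1+z}{E_n}\,f\!\left(\frac{(1+z)E}{E_n}\right). \tag{20}
$$

We compare with the zero-field AHP flux $\Phi_0$ at the same $q_n$ and $f$. We neglect the 1% of the energy taken by the first $\phi$, and we omit parents with $\gamma>10^{11}$ from both fluxes. The integrand is non-negative and only $E_n\ge E$ contributes, so

$$
\frac{\Phi(E)}{\Phi_0(E)}\ge\frac{\min_{E_n\ge E}P(E_n)}{P_0(0)}. \tag{21}
$$

For any CR composition and source evolution, and any field up to $10^{-2}$ G, it follows that:

- In benchmark I, the flux is at least 2.0 times $\Phi_0$ above 10 PeV and at least 2.2 times $\Phi_0$ above 50 PeV.
- In benchmark II, the flux exceeds $\Phi_0$ above 220 PeV and is at least 2.2 times $\Phi_0$ above 0.8 EeV.

Since $P\le1$, no portal with the same $q_n$ and $f$ can exceed $2.3\,\Phi_0$. Both benchmarks come within 1% of that maximum above their thresholds. In a nanogauss field at $\gamma=10^9$, they convert $10^{13}$ times more neutrons than the AHP benchmark, and $10^4$ times more than any constant mixing allowed by neutron-star heating.

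For their most favorable source evolution and $B=0$, AHP find 0.14 events in KM3NeT and 10 in IceCube, of which 0.015 and 0.8 are standard cosmogenic events [5]. At $B=10^{-13}$ G their totals fall back nearly to the standard values. If the portal events lie above 10 PeV, rescaling them by Eq. (21) gives totals of 0.27–0.30 and 19–22 for benchmark I, independently of the field.

IceCube excludes a rate this large [3]. That source model therefore needs a smaller $\epsilon$ or a smaller visible branching ratio of $\chi$. The portal can thus supply a flux up to the present experimental limit, whether the nuclei disintegrate in voids, filaments or clusters. The ratio of KM3NeT to IceCube events is essentially unchanged, and so is the tension between them.

Our flux comparison inherits one assumption from Ref. [5], namely that removing neutrons leaves the fitted CR injection unchanged. With $P\simeq1$, the protons from neutron decay are absent, and they make up roughly half of the secondary nucleons. Neutrons produced inside sources also convert, which matters for models in which they supply the protons below the ankle [21]. We have not refitted the CR data, nor studied the cosmology of the dark sector.

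## IV. Conclusions

The magnetic fragility of the neutron portal follows from a sum rule and is shared by every dark sector with constant mixing. It disappears when the mixing grows with the neutron boost. A vector mixing of the same laboratory strength as in Ref. [5] converts more than 99% of neutrons between 50 PeV and 90 EeV, for any field history below $10^{-2}$ G. A tensor mixing does so above 0.75 EeV for mass splittings up to 0.1 MeV, and remains efficient at EeV energies for a splitting of 1 MeV.

The construction requires a preferred frame. It also retains mass coincidences, which in the tensor case are at the level of $10^{-3}$ to $10^{-4}$ instead of $10^{-27}$. Ultracold-neutron experiments cannot test it. The most direct probes are a neutrino flux tied to photodisintegration with an accompanying deficit of secondary protons, colder neutron stars for the vector case, and missing-energy searches at the LHC for the tensor case.

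## Appendix A: Survival of nuclei and protons

*Off-shell decay.* Consider a neutron with separation energy $S$, where $S\ge1.57$ MeV in stable nuclei. The virtual $n'$ is off shell by $\Delta E=S+\delta_\gamma$. Emitting a $\phi$ of kinetic energy $\omega$ leaves $\chi$ off shell by $\omega+S-Q$. Folding Eq. (5) with the Breit–Wigner tail of $\chi$ gives the estimate

$$
\Gamma_{\rm bound}\simeq\frac{\epsilon_\gamma^2}{\Delta E^2}\,\frac{y^2\Gamma_\chi}{4\pi^2}\int_0^{m/2}d\omega\,\frac{\sqrt{\omega(\omega+2m_\phi)}}{(\omega+S-Q)^2}. \tag{A1}
$$

Bounding the numerator by $\omega+m_\phi$ shows that the integral is less than 25. Interference between the two $\phi$ particles at most doubles the rate. For $y\le0.53$ we obtain Eq. (19). In benchmark II at $\gamma=2\times10^{10}$, we have $\epsilon_\gamma=1.9\times10^{-3}$ eV and $\Delta E>0.3$ MeV, so $\Gamma_{\rm bound}\lesssim5\times10^{-20}$ s$^{-1}$.

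*Two-body channels.* The shift $\Sigma_\gamma$ makes an energetic $n'$ lighter and could open new decays. It is below $10^{-3}$ eV in benchmark I, so only benchmark II needs checking. We allow $|\delta m|\le1$ MeV.

For an $n'$ of energy $E'\gg M$, the self-energy $KS_NK$ gives a squared invariant mass $X<m_{n'}^2$ satisfying

$$
(m_{n'}^2-X)(M^2-X)=4\kappa^2E'^4. \tag{A2}
$$

Let a nucleus of mass $M_A$ and boost $\gamma$ emit an $n'$ with momentum $r\gamma m$, and define $\sigma=(m_{n'}^2-X)/2m$. The factor $M^2-X$ exceeds both $M^2-m_{n'}^2$ and $m_{n'}^2-X$. Equation (A2) therefore gives, to an accuracy of $10^{-3}$,

$$
\sigma\le\min\big(|\Sigma_\gamma|\,r^4,\ h\,r^2\big).
$$

Transverse momenta only raise the final energy, so it suffices to consider collinear decay. Use $E\simeq p+(\text{mass})^2/2p$ for each particle. For the remnant, use $M_{A-1}=M_A-m+S$ and the inequality $M_{A-1}^2/v\ge2M_{A-1}-v$ with $v=M_A-rm$. The result is

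$$
\gamma\,(E_{\rm final}-E_{\rm initial})\ge S+\delta m+\frac{(m_{n'}-rm)^2}{2rm}-\frac{\sigma}{r}. \tag{A3}
$$

For $\gamma\le2\times10^{10}$ we have $h\le18.8$ MeV and $|\Sigma_\gamma|\le0.214$ MeV. There are two cases:

- If $r\le1.3$, then $\sigma/r<0.48$ MeV, while $S+\delta m\ge0.57$ MeV.
- If $r\ge1.3$, the third term of Eq. (A3) exceeds $24\,r$ MeV, while $\sigma/r\le18.8\,r$ MeV.

In both cases the right side of Eq. (A3) is positive, so the decay is forbidden.

For protons, $X$ decreases with $E'$, and $E'$ cannot exceed the proton energy. The decay $p\to n'\pi^+$ is therefore closed if $\sqrt X>m_p-m_\pi$ at that energy. By Eq. (A2) this holds for $h<0.48$ GeV, whereas $h\le0.47$ GeV for $\gamma\le10^{11}$.

The weak channel $p\to n'e^+\nu$ opens earlier. Its rest-frame rate is of order

$$
\Big(\frac{\epsilon_\gamma}{\Sigma_\gamma}\Big)^2\,\frac{G_F^2(1+3g_A^2)\,|\Sigma_\gamma|^5}{60\pi^3}\lesssim10^{-11}\ \text{s}^{-1},
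$$

with the largest value at $\gamma=10^{11}$. After time dilation this is far below the Hubble rate.
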